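\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\codim}{codim}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}

\begin{document}

\title[A seminorm proof of the multiplicative ergodic theorem]
{A seminorm proof of the multiplicative ergodic theorem on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
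We give a short proof of the multiplicative ergodic theorem for strongly
measurable quasi-compact cocycles on separable Banach spaces. The
operators need not be injective and the base need not be invertible. Each
slow subspace is obtained as the kernel of a seminorm, which is given by
an explicit formula and is expanded by the cocycle. As a result, the proof
needs no singular values, no duality and no sequences of approximate
Oseledets spaces. Over an invertible base, we also deduce the Oseledets
splitting.
\end{abstract}

\maketitle

\section{Introduction}

The multiplicative ergodic theorem (MET) sorts vectors according to their
exponential rate of growth under a stationary product of linear operators.
In general the result is a filtration by equivariant `slow' subspaces.
When the underlying dynamics is invertible, the filtration can be refined
to a splitting.

The theorem is due to Oseledets \cite{Oseledets} for matrices, and other
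proofs in that setting include those of Raghunathan \cite{Raghunathan} and
Walters \cite{Walters}. Ruelle \cite{Ruelle} treated Hilbert spaces. On
Banach spaces, the compact and quasi-compact cases were settled by
Ma\~n\'e \cite{Mane} and Thieullen \cite{Thieullen} under continuity
hypotheses, and the strongly measurable injective case by Lian and Lu
\cite{LianLu}. Splittings for non-injective operators were constructed in
\cite{FLQ,GTQsemi}.

Considerably shorter proofs were then found by Gonz\'alez-Tokman and Quas
\cite{GTQ}, by Blumenthal \cite{Blumenthal} and, over an invertible base,
by Lee \cite{Lee}. Recently Zaidan \cite{Zaidan} has given a quantitative
treatment. All four first develop a Banach space substitute for singular
values, and then show that subspaces selected at finite times converge in
the Grassmannian. The first three proceed by induction, and must relate
the exponents of the cocycle restricted to a slow space to those of the
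original cocycle.

We prove the two main results of \cite{GTQ}, the filtration and the
splitting, without any of these steps. Let $W(\om)$ be an equivariant
family of subspaces for a cocycle $\LL^{(n)}_\om$ over a map $\sig$, and
let $a$ be a little smaller than the top exponent on $W$. For
$x\in W(\om)$, consider
\[
p_\om(x)=\limsup_{N\to\infty}
\frac{\|\LL^{(N)}_\om x\|}
{\max_{0\le n\le N}e^{an}\big\|\LL^{(N-n)}_{\sig^n\om}|_{W(\sig^n\om)}\big\|}.
\]
One reads off from the formula that $p_\om$ is a seminorm, that it depends
measurably on $\om$, and that the cocycle expands it by a factor of at
least $e^a$ at every step. Its kernel is therefore a closed, measurable,
equivariant family, outside which every vector grows at rate at least $a$.
It remains to see that $p_\om$ is not zero, which takes one integration
and the pigeonhole principle, and that only finitely many independent
directions can be expanded, which is a counting argument. The MET follows
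by passing to the kernel and repeating. Besides the sub-additive ergodic
theorem, the only substantial result that we quote is the measurable
projection theorem. Unlike \cite{GTQ,Zaidan}, the argument gives no scheme
for approximating the Oseledets spaces.

Several of the ingredients have a history. The times $N$ at which the
maximum above is attained at $n=0$ are a form of the good times of
Karlsson and Margulis \cite[Proposition 4.2]{KM}, later refined by
Gou\"ezel and Karlsson \cite{GK}. Those papers reach the MET for matrices
through the geometry of the space of positive operators. We need only a
weak version of their lemma, and prove it directly. Taking an upper limit
of normalized products recalls Barabanov's construction of extremal norms
\cite{Barabanov}. Covering arguments for bounding the number of fast
directions go back to \cite{Mane,Thieullen}, and the lattice count in
Lemma~\ref{lem:count} is the one that ends the proof of
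\cite[Theorem 13]{GTQ}. We combine it with Carl's entropy moduli (see
\cite{CS}), which removes the need to cut orbits into good and bad blocks.
For the splitting we push vectors forward from the past, as in
\cite{FLQ,GTQsemi}, and use a standard temperedness argument (compare
\cite{Mane}).

Section~\ref{sec:cover} contains three elementary lemmas on Banach spaces.
In Section~\ref{sec:rds} we construct the seminorm and prove the main
result, Theorem~\ref{thm:Osel}. Corollary~\ref{cor:volume} checks that the
exponents so obtained are those defined in \cite{GTQ} through volumes, and
Corollary~\ref{cor:splitting} gives the splitting.

\section{Covering calculations in Banach spaces}\label{sec:cover}

Throughout, $X$ is a real Banach space with closed unit ball $B_X$, unit
sphere $S_X$ and dual $X^*$. We write $\lin$ for the linear span, with
$\lin\emptyset=\{0\}$, and $d(x,A)$ for the distance from a point to a set.

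For a bounded operator $T$ on $X$, let $\ep_N(T)$ be the infimum of those
$\rho>0$ for which $T(B_X)$ can be covered by $N$ balls of radius $\rho$.
The \textsl{index of compactness} and the \textsl{entropy moduli} of $T$
are
\[
\alpha(T)=\inf_{N\ge1}\ep_N(T)
\qquad\text{and}\qquad
g_k(T)=\inf_{N\ge1}N^{1/k}\ep_N(T).
\]

\begin{lem}[Entropy moduli]\label{lem:moduli}
The sequence $g_k(T)$ is bounded by $\|T\|$ and decreases to $\alpha(T)$.
Each $g_k$ is submultiplicative, and hence so is $\alpha$.
\end{lem}

\begin{proof}
We have $g_k(T)\le\ep_1(T)\le\|T\|$, and the limit is found by exchanging
the infima over $k$ and $N$. If $T(B_X)$ is covered by $N$ balls of radius
$\rho$ and $S(B_X)$ by $N'$ balls of radius $\rho'$, then $ST(B_X)$ is
covered by $NN'$ balls of radius $\rho\rho'$. Thus
$g_k(ST)\le g_k(S)g_k(T)$.
\end{proof}

As in \cite{GTQ} (with the vectors listed in the opposite order), put
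\[
D_k(T)=\sup_{x_1,\dots,x_k\in B_X}\ \prod_{i=1}^k
d\big(Tx_i,\lin\{Tx_j\colon j>i\}\big).
\]

\begin{lem}[Counting]\label{lem:count}
$D_k(T)\le\big(3k\,g_k(T)\big)^k$.
\end{lem}

\begin{proof}
Let $T(B_X)$ be covered by $N$ balls of radius $\rho$. Let
$x_1,\dots,x_k\in B_X$ be such that the distances
$d_i=d(Tx_i,\lin\{Tx_j\colon j>i\})$ are all positive. Consider the points
$\sum_it_ix_i\in B_X$, where each $t_i\in[0,1/k]$ is an integer multiple of
$3\rho/d_i$. There are at least $\prod_i d_i/(3k\rho)$ choices of $(t_i)$.
If two choices first differ at the index $i$, the images of the
corresponding points under $T$ are at distance at least
$|t_i-t_i'|d_i\ge3\rho$, so they lie in different balls. Hence
$\prod_id_i\le N(3k\rho)^k$.
\end{proof}

Let $\GG_k(X)$ and $\GG^k(X)$ be the Grassmannians of closed subspaces of
dimension $k$ and of codimension $k$. The distance between two subspaces
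is the Hausdorff distance between their unit spheres. The next standard
fact is the only point at which separability of $X^*$ plays a role.

\begin{lem}[Separability]\label{lem:sep}
If $X$ is separable, so is $\GG_k(X)$. If $X^*$ is separable, so is
$\GG^k(X)$.
\end{lem}

\begin{proof}
An operator close to the identity moves every subspace by a small amount.
Any $k$-tuple close to a given independent one is its image under such an
operator. So $\GG_k(X)$ is a continuous image of a subset of $X^k$. Next,
let $T\colon X\to\R^k$ be bounded and onto, with right inverse $R$. For
$T'$ close to $T$, the operator $J=I+R(T'-T)$ is close to the identity and
$T'=TJ$, so that $\ker T'=J^{-1}\ker T$. So $\GG^k(X)$ is a continuous
image of a subset of $(X^*)^k$.
\end{proof}

\section{Random dynamical systems}\label{sec:rds}

An \textsl{ergodic random dynamical system}
$\RR=(\Om,\FF,\PP,\sig,X,\LL)$ consists of an ergodic measure-preserving
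map $\sig$ of a complete probability space $(\Om,\FF,\PP)$, a separable
Banach space $X$, and bounded operators $\LL_\om$ on $X$, such that
$\om\mapsto\LL_\om x$ is measurable for each $x\in X$ and
$\log^+\|\LL_\om\|$ is integrable. We fix such a system, and write
$\LL^{(n)}_\om=\LL_{\sig^{n-1}\om}\circ\dots\circ\LL_\om$ and
$\LL^{(0)}_\om=I$. Null sets are discarded together with their preimages
under $\sig$, so that a property holding at a typical $\om$ holds along
its orbit.

We use two classical theorems. Here $\BB_Y$ denotes the Borel
$\sigma$-algebra of a space $Y$.
\begin{itemize}
\item[(K)] \emph{Kingman's theorem} \cite[\S1.5]{Krengel}. Let
$f_n\colon\Om\to[-\infty,\infty)$ be measurable, with $f_1^+$ integrable
and $f_{n+m}\le f_n+f_m\circ\sig^n$. Then
$f_n/n\to\inf_m\frac1m\int f_m\,d\PP$ almost everywhere. The additive case
is Birkhoff's theorem.
\item[(P)] \emph{Measurable projection} \cite[Theorem III.23]{CV}. If $Y$
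is a Polish space, the projection to $\Om$ of a set in $\FF\otimes\BB_Y$
belongs to $\FF$. Consequently, the supremum or infimum over $y\in Y$ of a
jointly measurable function of $(\om,y)$ is measurable in $\om$.
\end{itemize}

A map on $\Om\times X$ that is measurable in $\om$ and continuous in $x$ is
jointly measurable. This applies to $\LL_\om x$, and so
$(\om,x)\mapsto\LL^{(n)}_\om x$ is measurable for every $n$. If $D$ is a
countable dense subset of $X$, then
\[
\ep_N(\LL^{(n)}_\om)=\inf_{y\in D^N}\ \sup_{x\in D\cap B_X}\ \min_{i\le N}
\|\LL^{(n)}_\om x-y_i\|,
\]
so $\alpha(\LL^{(n)}_\om)$ and $g_k(\LL^{(n)}_\om)$ are measurable too. By
(K), the limits
\[
\lam(\RR)=\lim_{n\to\infty}\tfrac1n\log\|\LL^{(n)}_\om\|,
\qquad
\ka=\ka(\RR)=\lim_{n\to\infty}\tfrac1n\log\alpha(\LL^{(n)}_\om)
\]
exist in $[-\infty,\infty)$ and are almost everywhere constant.

By a \textsl{family} $W$ we mean a choice of a closed subspace
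$W(\om)\subset X$ for almost every $\om$. It is \textsl{measurable} if its
graph $\{(\om,x)\colon x\in W(\om)\}$ belongs to $\FF\otimes\BB_X$. In that
case $d(x,W(\om))$ is measurable in $\om$ by (P), and hence jointly
measurable. Conversely, if these distances are measurable, then so is the
graph, being their zero set. The family is \textsl{equivariant} if
$\LL_\om W(\om)\subset W(\sig\om)$. For a measurable equivariant family,
(P) and (K) provide a constant \textsl{top exponent}
\[
\lam(W)=\lim_{n\to\infty}\tfrac1n\log\big\|\LL^{(n)}_\om|_{W(\om)}\big\|.
\]

\begin{lem}[Measurability in the Grassmannian]\label{lem:meas}
A measurable family of constant finite dimension $k$ is a Borel measurable
map $\Om\to\GG_k(X)$. If $X^*$ is separable, a measurable family of
constant finite codimension $k$ is a Borel measurable map
$\Om\to\GG^k(X)$.
\end{lem}

\begin{proof}
We may assume that the family $W$ is non-zero. The distance from $W(\om)$
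to a fixed subspace $U$ is the larger of
\[
\sup_{w\in W(\om)\cap S_X}d(w,U\cap S_X)
\qquad\text{and}\qquad
\sup_{i}\inf_{w\in W(\om)\cap S_X}\|u_i-w\|,
\]
where $(u_i)$ is dense in $U\cap S_X$. Both are measurable by (P). Thus
balls have measurable preimages, and by Lemma~\ref{lem:sep} every open set
is a countable union of balls.
\end{proof}

Call a tuple $(x_1,\dots,x_k)$ of vectors \textsl{$a$-expanding at $\om$}
if there is $c>0$ such that
\[
d\big(\LL^{(n)}_\om x_i,\lin\{\LL^{(n)}_\om x_j\colon j>i\}\big)\ge ce^{an}
\quad\text{for all $i\le k$ and $n\ge0$.}
\]

\begin{lem}[Finitely many expanding directions]\label{lem:few}
For each $a>\ka$ there is a $k$ such that, for almost every $\om$, no
$k$-tuple is $a$-expanding at $\om$.
\end{lem}

\begin{proof}
By (K), there is an $m$ with
$\frac1m\int\log\alpha(\LL^{(m)}_\om)\,d\PP<a$. By Lemma~\ref{lem:moduli}
and monotone convergence, the same inequality holds with $g_k$ in place of
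$\alpha$ for some $k$. Applying (K) to $\log g_k(\LL^{(n)}_\om)$, we get
$g_k(\LL^{(n)}_\om)=o(e^{an})$ almost everywhere. Lemma~\ref{lem:count}
then gives $D_k(\LL^{(n)}_\om)=o(e^{kan})$, which rules out an
$a$-expanding $k$-tuple.
\end{proof}

We come to the main construction. Let $W$ be a measurable equivariant
family and let $\ka<a<\lam(W)$. Put $A_0=1$ and
$A_N(\om)=\|\LL^{(N)}_\om|_{W(\om)}\|$ for $N\ge1$, and define
\[
M_N(\om)=\max_{0\le n\le N}e^{an}A_{N-n}(\sig^n\om),
\qquad
p^a_\om(x)=\limsup_{N\to\infty}\frac{\|\LL^{(N)}_\om x\|}{M_N(\om)}.
\]
Notice that $M_N\ge e^{aN}>0$, that $p^a_\om(x)$ is jointly measurable in
$(\om,x)$, and that it is a non-increasing function of $a$. Since
$M_N\ge A_N$, the function $p^a_\om$ is a seminorm on $W(\om)$, with
$p^a_\om(x)\le\|x\|$. We regard it as defined only there. Let $h$ be the
integrable function $h(\om)=\log^+(e^{-a}\|\LL_\om\|)$.

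\begin{lem}[An expanding seminorm]\label{lem:seminorm}
For almost every $\om$ and all $x\in W(\om)$,
\begin{equation}\label{eq:expand}
e^a\,p^a_\om(x)\le p^a_{\sig\om}(\LL_\om x)\le e^{a+h(\om)}\,p^a_\om(x).
\end{equation}
Moreover, $p^a_\om\ne0$ for all $\om$ in a set of positive measure.
\end{lem}

\begin{proof}
Let $E_N=\{\om\colon M_N(\om)=A_N(\om)\}$. We have
\[
M_N(\om)=\max\big(A_N(\om),\,e^aM_{N-1}(\sig\om)\big),
\qquad
A_N(\om)\le\|\LL_\om\|M_{N-1}(\sig\om),
\]
and therefore
\begin{equation}\label{eq:step}
a\le\log M_N(\om)-\log M_{N-1}(\sig\om)\le a+h(\om)\mathbf 1_{E_N}(\om).
\end{equation}
As $\LL^{(N)}_\om x=\LL^{(N-1)}_{\sig\om}(\LL_\om x)$, this gives
\eqref{eq:expand}.

Starting from $M_0=1$, we integrate \eqref{eq:step} and sum, to obtain
\[
N\lam(W)\le\int\log A_N\,d\PP\le\int\log M_N\,d\PP
\le Na+\sum_{n=1}^N\int_{E_n}h\,d\PP.
\]
Let $E$ be the set of points lying in infinitely many $E_n$. By Fatou's
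lemma,
\[
\int_Eh\,d\PP\ge\limsup_{n\to\infty}\int_{E_n}h\,d\PP\ge\lam(W)-a>0,
\]
so $\PP(E)>0$.

Fix a typical $\om\in E$. Since $a>\ka$, there is an $n$ such that
$\LL^{(n)}_\om(B_X)$ is covered by finitely many balls of radius
$e^{an}/8$. For each $N\ge n$ with $\om\in E_N$, choose
$x_N\in W(\om)\cap B_X$ with $\|\LL^{(N)}_\om x_N\|\ge M_N(\om)/2$. For
infinitely many of these $N$, the points $\LL^{(n)}_\om x_N$ lie in the
same ball. Let $x$ be one of the corresponding $x_N$. For all such $N$,
\[
\|\LL^{(N)}_\om(x_N-x)\|\le A_{N-n}(\sig^n\om)\,e^{an}/4\le M_N(\om)/4,
\]
so that $\|\LL^{(N)}_\om x\|\ge M_N(\om)/4$. Hence $p^a_\om(x)\ge1/4$.
\end{proof}

Let $V\subset W$ be measurable equivariant families. We call the pair
$(W,V)$ \textsl{regular} if $\dim W(\om)/V(\om)$ is almost everywhere a
finite positive constant and if, for almost every $\om$ and every
$a<\lam(W)$, there is $C=C(\om,a)<\infty$ such that
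\begin{equation}\label{eq:regular}
d(x,V(\om))\le Ce^{-an}\,d\big(\LL^{(n)}_\om x,V(\sig^n\om)\big)
\quad\text{for all $x\in W(\om)$, $n\ge0$.}
\end{equation}
The last distance is at most $\|\LL^{(n)}_\om x\|$. Combining this lower
bound on growth with the definition of $\lam(W)$, we see that a regular
pair satisfies
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\tfrac1n\log\|\LL^{(n)}_\om x\|=\lam(W)
\quad\text{for all $x\in W(\om)\setminus V(\om)$.}
\end{equation}

\begin{lem}[Passing to the kernel]\label{lem:kernel}
If $W$ is a measurable equivariant family with $\lam(W)>\ka$, then there is
a family $V$ such that $(W,V)$ is regular.
\end{lem}

\begin{proof}
For $a\in(\ka,\lam(W))$, let $K_a(\om)\subset W(\om)$ be the kernel of
$p^a_\om$. This is a measurable family. By \eqref{eq:expand}, a vector
$x\in W(\om)$ lies in $K_a(\om)$ if and only if
$\LL_\om x\in K_a(\sig\om)$. So $K_a$ is equivariant, and
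$q_a(\om)=\dim W(\om)/K_a(\om)$ satisfies $q_a\le q_a\circ\sig$. The
function $q_a$ is measurable by (P), since $q_a(\om)\ge k$ means that
there are $x_1,\dots,x_k\in W(\om)$ for which $p^a_\om(\sum t_ix_i)$ has a
positive infimum over rational $(t_i)$ with $\sum|t_i|=1$. By ergodicity,
$q_a$ is almost everywhere constant. By Lemma~\ref{lem:seminorm}, the
constant is not zero.

Iterating \eqref{eq:expand}, we find for $x\in W(\om)$ that
\begin{equation}\label{eq:iterate}
p^a_\om(x)\le e^{-an}p^a_{\sig^n\om}(\LL^{(n)}_\om x)
\le e^{-an}d\big(\LL^{(n)}_\om x,K_a(\sig^n\om)\big).
\end{equation}
Thus any vectors of $W(\om)$ that are independent modulo $K_a(\om)$ form an
$a$-expanding tuple, and $q_a$ is finite by Lemma~\ref{lem:few}.

Choose $a_0$ minimizing the integer $q_a$, and let $V=K_{a_0}$. For
rational $a\in(a_0,\lam(W))$ we have $K_a\supset V$, and so $K_a=V$ almost
everywhere by minimality. Now $p^a_\om$ and $d(\cdot,V(\om))$ are two norms
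on the finite-dimensional space $W(\om)/V(\om)$, so they are equivalent,
and \eqref{eq:iterate} gives \eqref{eq:regular}. Finally,
\eqref{eq:regular} for one value of $a$ implies it for all smaller values.
\end{proof}

\begin{thm}[The Oseledets filtration]\label{thm:Osel}
Let $\RR$ be an ergodic random dynamical system on a separable Banach space
$X$, with $\ka(\RR)<\lam(\RR)$. Then there are $1\le r\le\infty$ and, for
the integers $\ell$ with $1\le\ell\le r$:
\begin{itemize}
\item exponents $\lam(\RR)=\lam_1>\lam_2>\cdots$, all greater than
$\ka(\RR)$, and tending to $\ka(\RR)$ if $r=\infty$;
\item positive integers $m_1,m_2,\dots$; and
\item measurable equivariant families
$X=V_1\supset V_2\supset\dots\supset V_\infty$, where $V_{r+1}=V_\infty$
if $r<\infty$, and $V_\infty=\bigcap_\ell V_\ell$ if $r=\infty$,
\end{itemize}
such that for almost every $\om$ and each such $\ell$, we have
$\codim V_{\ell+1}(\om)=m_1+\dots+m_\ell$ and
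\begin{align*}
\lim_{n\to\infty}\tfrac1n\log\|\LL^{(n)}_\om v\|&=\lam_\ell
&&\text{for all $v\in V_\ell(\om)\setminus V_{\ell+1}(\om)$},\\
\limsup_{n\to\infty}\tfrac1n\log\|\LL^{(n)}_\om v\|&\le\ka(\RR)
&&\text{for all $v\in V_\infty(\om)$}.
\end{align*}
If $X^*$ is separable, each $V_{\ell+1}$ is moreover a Borel measurable map
into the Grassmannian $\GG^{m_1+\dots+m_\ell}(X)$.
\end{thm}

\begin{proof}
Let $W_1=X$. As long as $\lam(W_j)>\ka$, use Lemma~\ref{lem:kernel} to find
$W_{j+1}$ such that $(W_j,W_{j+1})$ is regular. The numbers $\lam(W_j)$ are
non-increasing. We claim that only finitely many of them exceed any given
$a>\ka$.

Fix a typical $\om$. Form a sequence $x_1,x_2,\dots$ by listing a basis of
$W_1(\om)$ modulo $W_2(\om)$, then a basis of $W_2(\om)$ modulo $W_3(\om)$,
and so on. If $x_i$ belongs to the $j$th basis, set $\mu_i=\lam(W_j)$.
In that case, every $y\in\lin\{x_t\colon t>i\}$ lies in $W_j(\om)$, and
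$d(x_i-y,W_{j+1}(\om))$ is bounded below by a positive number independent
of $y$. So \eqref{eq:regular} shows that for each $a<\mu_i$ there is $c>0$
with
\begin{equation}\label{eq:triangular}
d\big(\LL^{(n)}_\om x_i,\lin\{\LL^{(n)}_\om x_t\colon t>i\}\big)\ge ce^{an}
\quad\text{for all $n\ge0$.}
\end{equation}
In particular, $(x_1,\dots,x_k)$ is $a$-expanding whenever $\mu_k>a$. The
claim now follows from Lemma~\ref{lem:few}.

Let $\lam_1>\lam_2>\cdots$ be the distinct values of $\lam(W_j)$ above
$\ka$, and let $r$ be their number. By the claim, each is taken finitely
often. Let $V_\ell$ be the first $W_j$ with $\lam(W_j)=\lam_\ell$. If the
construction stops, then $r<\infty$, and we let $V_{r+1}=V_\infty$ be the
last family, for which $\lam(V_\infty)\le\ka$. Otherwise $r=\infty$ and
$\lam_\ell\to\ka$, and the measurable equivariant family
$V_\infty=\bigcap_\ell V_\ell$ satisfies
$\lam(V_\infty)\le\inf_\ell\lam_\ell=\ka$.

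Set $m_\ell=\dim V_\ell/V_{\ell+1}$. A vector in
$V_\ell(\om)\setminus V_{\ell+1}(\om)$ lies in
$W_j(\om)\setminus W_{j+1}(\om)$ for some $j$ with $\lam(W_j)=\lam_\ell$,
so its growth rate is given by \eqref{eq:limit}. The last assertion is
Lemma~\ref{lem:meas}.
\end{proof}

The exponents and multiplicities are determined by the conclusion of the
theorem. In \cite{GTQ} they are introduced beforehand, as the successive
differences of the growth rates of $D_k(\LL^{(n)}_\om)$. We check that the
two descriptions agree. As in the proof above, let
$\mu_1\ge\mu_2\ge\cdots$ list each $\lam_\ell$ exactly $m_\ell$ times, and
let $m=\sum_\ell m_\ell\le\infty$.

\begin{cor}[Volume growth]\label{cor:volume}
In the setting of Theorem~\ref{thm:Osel}, for almost every $\om$ and each
positive integer $k\le m$,
\[
\lim_{n\to\infty}\tfrac1n\log D_k(\LL^{(n)}_\om)=\mu_1+\dots+\mu_k.
\]
If $m<\infty$, then
$\limsup_n\frac1n\log D_{m+1}(\LL^{(n)}_\om)\le\mu_1+\dots+\mu_m+\ka$.
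\end{cor}

\begin{proof}
The lower bound is \eqref{eq:triangular}. For the upper bounds, let
$V=V_\ell$, where $\lam_\ell=\mu_k$, or let $V=V_\infty$ if $k=m+1$. Then
$s=\codim V$ is less than $k$. Let $\ep>0$, and take $b>\lam(V)$ with
$b<\mu_i$ for all $i\le s$. Every $x\in B_X$ has the form
$v+\sum_{i\le s}t_ix_i$, with $v\in V(\om)$ and with $\|v\|$ and the
$|t_i|$ bounded independently of $x$. Dropping $v$ and rounding each $t_i$
to a multiple of $e^{(b-\mu_i-\ep)n}$ changes $\LL^{(n)}_\om x$ by
$O(e^{bn})$. So $\LL^{(n)}_\om(B_X)$ is covered by
$O\big(\prod_{i\le s}e^{(\mu_i+\ep-b)n}\big)$ balls of radius $O(e^{bn})$.
By Lemma~\ref{lem:count},
\[
\limsup_{n\to\infty}\tfrac1n\log D_k(\LL^{(n)}_\om)
\le\sum_{i\le s}(\mu_i+\ep)+(k-s)b.
\]
Now let $\ep\to0$ and $b\to\lam(V)$.
\end{proof}

We finish with the splitting. In \cite[Corollary 17]{GTQ} it is obtained by
duality, for reflexive $X$. The direct argument below applies to every
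separable $X$, as do those of \cite{GTQsemi,Lee}. When $r=\infty$, the
infinite direct sum is understood in the sense proved in \cite{GTQ}, that
is, as the sequence of finite decompositions \eqref{eq:sum}.

\begin{cor}[The Oseledets splitting]\label{cor:splitting}
In the setting of Theorem~\ref{thm:Osel}, suppose that $\sig$ is
invertible. Then for each integer $1\le\ell\le r$ there is a Borel
measurable map $Z_\ell\colon\Om\to\GG_{m_\ell}(X)$ such that, for almost
every $\om$, we have $\LL_\om Z_\ell(\om)=Z_\ell(\sig\om)$,
\begin{equation}\label{eq:sum}
X=Z_1(\om)\oplus\dots\oplus Z_\ell(\om)\oplus V_{\ell+1}(\om),
\end{equation}
and $\frac1n\log\|\LL^{(n)}_\om v\|\to\lam_\ell$ for all
$v\in Z_\ell(\om)\setminus\{0\}$.
\end{cor}

\begin{proof}
Write $W=V_\ell$, $V=V_{\ell+1}$ and $\lam=\lam_\ell$, and fix real numbers
$a$ and $b$ with $\lam(V)<b<a<\lam$. There are three steps:
\begin{enumerate}[(a)]
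\item the pair $(W,V)$ is regular;
\item backward orbits in $W/V$ are $O(e^{-bn})$;
\item $V$ has a measurable complement $Z$ in $W$ with
$\LL_\om Z(\om)=Z(\sig\om)$.
\end{enumerate}
The corollary then follows from Theorem~\ref{thm:Osel} and
Lemma~\ref{lem:meas}, with $Z_\ell=Z$.

\smallskip\noindent\emph{Proof of} (a).
By the construction of $V_\ell$ and $V_{\ell+1}$, it is enough to show that
if $(U,U')$ and $(U',U'')$ are regular and $\lam(U)=\lam(U')=\lam$, then
$(U,U'')$ is regular. Let $x\in U(\om)$ and
$\delta=d(\LL^{(n)}_\om x,U''(\sig^n\om))$. The implied constants below
depend only on $\om$ and on an arbitrary $\ep>0$. Since $U''\subset U'$,
regularity of the first pair provides $y\in U'(\om)$ with
$\|x-y\|=O(e^{-(\lam-\ep)n}\delta)$. Then
$\|\LL^{(n)}_\om(x-y)\|=O(e^{2\ep n}\delta)$, and so
$d(\LL^{(n)}_\om y,U''(\sig^n\om))=O(e^{2\ep n}\delta)$. Regularity of the
second pair gives $d(y,U''(\om))=O(e^{-(\lam-3\ep)n}\delta)$, and hence the
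same bound for $d(x,U''(\om))$.

\smallskip\noindent\emph{Proof of} (b).
Let $\bar\LL_\om\colon W(\om)/V(\om)\to W(\sig\om)/V(\sig\om)$ be the
induced map. By (a), it is injective, and hence bijective. The best
constant in \eqref{eq:regular} is
\[
C(\om)=\sup_{n\ge0}e^{an}\big\|(\bar\LL^{(n)}_\om)^{-1}\big\|\in[1,\infty),
\]
and it is measurable by (P). From
$(\bar\LL^{(n)}_{\sig\om})^{-1}=\bar\LL_\om(\bar\LL^{(n+1)}_\om)^{-1}$ we
get $C(\sig\om)\le e^{-a}\|\LL_\om\|C(\om)$. So
$\log C\circ\sig-\log C$ has integrable positive part. Its Birkhoff sums
for $\sig^{-1}$ telescope, which shows that $\frac1n\log C(\sig^{-n}\om)$
has a limit almost everywhere. This limit is $0$, because the sequence
tends to $0$ in probability. Therefore
\[
\big\|(\bar\LL^{(n)}_{\sig^{-n}\om})^{-1}\big\|
\le C(\sig^{-n}\om)e^{-an}=O(e^{-bn}).
\]

\smallskip\noindent\emph{Proof of} (c).
Call a sequence $(y_n)_{n\ge0}$ \textsl{admissible at $\om$} if
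$y_n\in W(\sig^{-n}\om)$, $\|y_n\|=O(e^{-bn})$, and
\[
v_n:=\LL_{\sig^{-n-1}\om}\,y_{n+1}-y_n\in V(\sig^{-n}\om)
\quad\text{for all $n\ge0$.}
\]
By (b), every $y_0\in W(\om)$ is the first term of an admissible sequence.
Applying (K) to $\sig^{-1}$, we have almost everywhere
\[
\tfrac1n\log\big\|\LL^{(n)}_{\sig^{-n}\om}|_{V(\sig^{-n}\om)}\big\|
\to\lam(V)<b,
\qquad
\tfrac1n\log^+\|\LL_{\sig^{-n}\om}\|\to0.
\]
For an admissible sequence, the increments of
$\LL^{(n)}_{\sig^{-n}\om}y_n$ are the vectors
$\LL^{(n)}_{\sig^{-n}\om}v_n\in V(\om)$, and these estimates show that
they decay exponentially. So the limit
\[
z=\lim_{n\to\infty}\LL^{(n)}_{\sig^{-n}\om}y_n
\]
exists and lies in $y_0+V(\om)$. Let $Z(\om)$ be the linear space of all
such limits. We have just seen that $Z(\om)+V(\om)=W(\om)$. If
$z\in V(\om)$, then $y_0\in V(\om)$, and injectivity of $\bar\LL$ gives
$y_n\in V(\sig^{-n}\om)$ for every $n$. The first estimate then forces
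$z=0$. Thus $W(\om)=Z(\om)\oplus V(\om)$.

Placing $\LL_\om y_0$ in front of a sequence admissible at $\om$ makes it
admissible at $\sig\om$, and deleting the first term of a sequence
admissible at $\sig\om$ makes it admissible at $\om$. In both cases the
limit at $\sig\om$ is the image under $\LL_\om$ of the limit at $\om$, so
$\LL_\om Z(\om)=Z(\sig\om)$. Finally, the triples $(\om,z,(y_n))$ for which
$(y_n)$ is admissible at $\om$ with limit $z$ form a measurable subset of
$\Om\times X\times X^{\N}$. By (P), $d(x,Z(\om))$ is measurable for each
$x\in X$, so $Z$ is a measurable family.
\end{proof}

\end{document}
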